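\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{Local Observables as Complete Descriptors of Fermionic Fields\\ in the Heisenberg Picture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marletto, Tibau Vidal and Vedral showed that a local observable of the Dirac field can register the phase acquired by an electron in an interferometer. We determine when local observables register everything about every process. They fail to do so for finitely many modes, where they miss the difference between a bright and a dark output. We prove that they succeed for the continuum Dirac field, for any mass, dimension and compact global gauge group, and for any division of a connected region into finitely many measurable cells. This field is therefore locally tomographic despite the parity superselection rule. Both conclusions follow from an exact criterion, valid for every Fermi sea: a skew information must be infinite across each cut. When finite, it measures the least number of particles that must be created to shift the phase on one side of the cut, and we derive an area law for this number. We also treat interacting fields whose charged correlations persist at short distances.
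\end{abstract}

\maketitle

\section{Introduction}

In the Heisenberg picture, a pair of qubits is fully described by describing each qubit. If we know the evolved Pauli operators $U^\dagger\sigma^{(1)}_iU$ and $U^\dagger\sigma^{(2)}_jU$, then multiplying and adding them gives every evolved observable of the pair. These {\sl descriptors} have three virtues \cite{DH,RR,Kuypers}. They are observables; those of one qubit are unaffected by operations on the other; and they are {\sl complete}, in that the descriptors of the parts determine those of the whole.\\

Fermions appear to force a choice among these virtues. The product of an annihilation operator in one place and a creation operator in another is allowed by the parity superselection rule, while neither factor is. For this reason fermionic modes lack {\sl local tomography}: correlations between local observables do not fix their joint state \cite{Ariano}. Marletto, Tibau Vidal and Vedral \cite{MTV} nevertheless found that the charge density of the Dirac field registers a phase shift in the arm of a Mach-Zehnder interferometer where it is applied. Their later model for general fermionic processes \cite{TVM} is complete, but it uses the unobservable annihilation operators as descriptors. Must a complete local account of fermions rest on unobservable quantities?\\

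Here we show that it need not, if the fermions are the quanta of a relativistic field. We first reconstruct the coherence between the two arms of an interferometer from quadratic observables on each side. We then give a necessary and sufficient condition for the completeness of observable descriptors, covering all processes and all Fermi seas, and evaluate it for the Dirac sea. Lastly we consider interacting fields.\\

That a shared reference can circumvent a superselection rule is an old idea \cite{AS,KMP}; our reference is the vacuum itself. In algebraic terms, we ask whether the observable algebras of adjacent cells generate that of their union. For a region and its complement, within one sector, this follows from Haag duality whenever the local algebras are factors \cite{Haag}. For separated regions it is known to fail \cite{CHMP,HSSS}, because a gauge transformation can be implemented on one of them alone \cite{BDL}. The closest theorem is due to Xu \cite{Xu}: for adjacent intervals in a conformal theory on the circle, the property passes to the invariants of a compact group. In higher dimensions, Casini, Huerta, Mag\'an and Pontello \cite{CHMP} studied how charged vacuum correlations grow as two regions approach each other, and found an area law for the expectation values of one-sided gauge transformations. What we add is the exact criterion, its proof for arbitrary cells in any dimension without conformal symmetry, and two-sided bounds on the particle cost of such transformations.

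\section{Few-mode Mach-Zehnder interferometry}

In the model of \cite{MTV}, each arm $x=L,R$ carries an electron mode $b_x$ and a positron mode $d_x$, and the field is $\psi_x=b_x+d_x^\dagger$. The Heisenberg state is $(b_L^\dagger+b_R^\dagger)|0\rangle/\sqrt2$. The phase shifter multiplies both $b_L$ and $d_L$ by $e^{i\phi}$, which turns the left charge density into
\begin{equation}
j_0(L)=-e\left(b_L^\dagger b_L+e^{-2i\phi}b_L^\dagger d_L^\dagger-e^{2i\phi}b_Ld_L-d_L^\dagger d_L\right).
\label{j0}
\end{equation}
The electron then leaves by the left port with probability $\cos^2(\phi/2)$.\\

Now compare $\phi=0$ with $\phi=\pi$. The operator (\ref{j0}) is the same, and yet the electron leaves with certainty by opposite ports. No other local observable helps, since the shift by $\pi$ is the parity of the left arm, which fixes all even operators of either arm. There is a second difficulty. An electrostatic potential gives electrons and positrons opposite phases, so that $\psi_L\to e^{i\phi}\psi_L$. The fringes are as before, but now $j_0(L)$ is unchanged for every $\phi$. Both difficulties persist with any finite number of modes in each arm.

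\section{Continuum Mach-Zehnder interferometry}
\label{cont}

Let $\hh$ be a separable Hilbert space of mode functions. Let $P$ be the projection onto the modes filled in the vacuum $\Omega$ (the {\sl sea}), and $Q=1-P$. On Fock space the field is
\begin{equation}
\psi(f)=b(Qf)+d^\dagger(\overline{Pf}),\qquad
\{\psi(f),\psi^\dagger(g)\}=\langle f,g\rangle,\qquad
\langle\Omega,\psi^\dagger(f)\psi(g)\Omega\rangle=\langle g,Pf\rangle .
\end{equation}
It is antilinear in $f$, and $\|\psi(f)\|=\|f\|$. By quanta we mean electrons and positrons together. We write $E_X$ for the projection onto the modes supported in a region $X$. The trace norm $\|\cdot\|_1$ and the Hilbert-Schmidt norm $\|\cdot\|_2$ are allowed to be infinite.\\

For an operator $K=\sum_i|f_i\rangle\langle g_i|$ of finite rank, put
\begin{equation}
T(K)=\sum_i\psi^\dagger(f_i)\psi(g_i),\qquad \|K\|_P=\|K\|+\|QKP\|_2+\|PKQ\|_2 .
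\end{equation}
We need a standard estimate \cite{CR}: if the vector $\xi$ has at most $k$ quanta, then
\begin{equation}
\|(T(K)-\Tr PK)\,\xi\|\le(k+2)\,\|K\|_P\,\|\xi\| .
\label{est}
\end{equation}
Indeed, normal ordering splits $T(K)-\Tr PK$ into three terms. The first acts on each quantum by an operator of norm at most $\|K\|$. The second creates a pair with wave function $QKP$. On a vector with $k_1$ electrons and $k_2$ positrons, it is an antisymmetrised tensor product multiplied by $\sqrt{(k_1+1)(k_2+1)}$. The third is the adjoint of such a term, with a wave function of norm $\|PKQ\|_2$.\\

For the Dirac field of mass $m\ge0$ in $D\ge1$ space dimensions, $\hh=L^2(\mathbb{R}^D;\mathbb{C}^s)$ and $P=\frac12(1-h/|h|)$, with $h=-i\alpha\cdot\nabla+m\beta$. At separation $z\ne0$ the kernel of $P$ is
\begin{equation}
P(z)=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t\,(4\pi t)^{D/2}}\,(i\alpha\cdot\nabla-m\beta)\,e^{-m^2t-|z|^2/4t}.
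\end{equation}
Substitute $t=|z|^2\tau$. Using ${\rm tr}\,\alpha_i\beta=0$ for the first bound and $me^{-m^2t}\le t^{-1/2}$ for the second, we find
\begin{equation}
{\rm tr}\,P(z)^\dagger P(z)\ge c_r|z|^{-2D}\quad(0<|z|\le r),\qquad
|\partial^\mu P(z)|\le C_\mu|z|^{-D-|\mu|},
\label{kernel}
\end{equation}
with $c_r>0$ for each $r$. The first bound has the following consequence. {\sl If a connected open set $Z$ is divided into two measurable sets $X$ and $Y$ of positive volume, then}
\begin{equation}
\|E_XPE_Y\|_2=\infty .
\label{div}
\end{equation}

The geometric fact behind this is known \cite{Brezis}, and its proof is short. There is a ball $B\subset Z$ in which both sets have positive volume. (Otherwise, the points near which $X$ is null and those near which $Y$ is null would divide $Z$ into two non-empty open sets.) Let $v(z)$ be the volume of the set of $x$ such that $x$ and $x+z$ both lie in $B$, with exactly one of them in $X$. Considering the midpoint gives $v(2z)\le2v(z)$. Hence the integrals $J(\ell)=\int_{\ell<|z|\le2\ell}v(z)|z|^{-2D}dz$ satisfy $J(\ell/2)\ge2^{D-1}J(\ell)\geq J(\ell)$. Their sum over $\ell=2^j$, $j\in\mathbb{Z}$, is $2\int_{X\cap B}\int_{Y\cap B}|x-y|^{-2D}dx\,dy$. This is positive, so some $J(\ell)$ is positive, and the sum diverges. If $E_XPE_Y$ were Hilbert-Schmidt, its kernel would be square integrable and would equal $P(x-y)$ almost everywhere on $X\times Y$. This contradicts (\ref{kernel}), and proves (\ref{div}).\\

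Let us now divide the laboratory into two cells, $L$ and $R$, each containing one arm of the interferometer. The electron's two paths are normalised modes $f$ in $L$ and $g$ in $R$. An output port counts the occupation of $(f\pm g)/\sqrt2$, and the only part of this observable that belongs to neither cell is the coherence $\psi^\dagger(g)\psi(f)$, together with its adjoint. Choose orthonormal bases $f_1=f,f_2,\dots$ and $g_1=g,g_2,\dots$ of the modes of the two cells, and set
\begin{equation}
C_n=-\frac1{M_n}\sum_{i,j\le n}\langle f_i,Pg_j\rangle\,
\big[\psi(f)\psi^\dagger(f_i)\big]\,\big[\psi(g_j)\psi^\dagger(g)\big],\qquad
M_n=\sum_{i,j\le n}|\langle f_i,Pg_j\rangle|^2 .
\label{Cn}
\end{equation}
Each bracket is a linear combination of the identity and of occupation numbers of modes within a single cell. By (\ref{div}), $M_n\to\infty$.\\

We have $C_n=-\psi(f)T(K_n)\psi^\dagger(g)$, where $K_n=M_n^{-1}\sum_{i,j\le n}\langle f_i,Pg_j\rangle|f_i\rangle\langle g_j|$. This operator satisfies $\Tr PK_n=1$ and $\|K_n\|_P\le3\|K_n\|_2=3M_n^{-1/2}$. So (\ref{est}) gives, for a unit vector $\xi$ with at most $k$ quanta,
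\begin{equation}
\big\|\big(C_n-\psi^\dagger(g)\psi(f)\big)\xi\big\|\le\frac{3(k+3)}{\sqrt{M_n}}\longrightarrow0 .
\label{rate}
\end{equation}
The coherence between the arms is thus a limit of sums of products of local observables. After any unitary $U$, the same formula holds for the evolved operators, on the vectors $U^\dagger\xi$. Its coefficients depend neither on $U$ nor on the Heisenberg state.\\

For instance, the phase shifter $U=\exp(i\phi\,\psi^\dagger(f)\psi(f))$ multiplies the left brackets with $i\ge2$ by $e^{i\phi}$, and leaves all the right brackets alone. The phase is now recorded modulo $2\pi$, in the cell where it was applied, and (\ref{Cn}) recovers the fringes from that record. It was noted in \cite{MTV} that a second, delocalised electron would make the phase observable. The Dirac sea supplies infinitely many of them, straddling the boundary between the cells.

\section{General fermionic interferometry}

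We now allow any $\hh$, any sea $P$ and more general superselection rules. Take $\nu$ flavours $\psi_1,\dots,\psi_\nu$ with the same sea, and a closed group $G\subset U(\nu)$ containing $-1$. It acts by unitaries $\Gamma(u)$ that fix $\Omega$, with $\Gamma(u)^\dagger\psi_a\Gamma(u)=\sum_bu_{ab}\psi_b$. The choice $G=\{\pm1\}$ gives parity superselection, and $G=U(1)$ gives charge superselection. All we use about disjoint cells is that their projections $E_X$ are non-zero and mutually orthogonal.\\

Let $\cF(X)$ be the von Neumann algebra generated by the fields in $X$, and let $\cA(X)=\cF(X)^G$ be its invariant part, the algebra of {\sl observables}. Averaging over $G$ is ultraweakly continuous, so the invariant polynomials in the fields generate $\cA(X)$. For $\nu=1$ and $G=U(1)$, the occupation numbers suffice. The symbol $\vee$ denotes the generated von Neumann algebra.\\

A {\sl process} is any unitary $U$ on Fock space commuting with $\Gamma(G)$; it need not act linearly on the fields. The {\sl observable descriptor} of $X$ is the map $A\mapsto U^\dagger AU$ on $\cA(X)$. A subsequent operation $V\in\cA(Y)$ replaces it by $A\mapsto U^\dagger V^\dagger AVU$. If $Y$ is disjoint from $X$ nothing changes, so there is no action at a distance. If $Y\subset X$, the new descriptor is determined by $V$ and the old one. Only completeness is in question.\\

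For a cut of a region $Z$ into $X$ and $Y$, let $S=E_ZPE_Z$, regarded as an operator on $E_Z\hh$, and define
\begin{equation}
\cI(X,Y)=\big\|[E_X,\sqrt S]\big\|_2^2+\big\|[E_X,\sqrt{1-S}]\big\|_2^2 .
\end{equation}
Up to a factor of two, this is the Wigner-Yanase skew information \cite{WY} of the filled modes plus that of the empty ones. Every $0\le S\le1$ is the compression of some projection, so thermal seas are included.\\

\noindent{\bf Result 1.} {\sl Let $Z$ be divided into finitely many cells $X_1,\dots,X_n$. The following are equivalent.
\begin{enumerate}
\item[(a)] Two processes with the same observable descriptor for every cell have the same observable descriptor for $Z$.
\item[(b)] Two density operators that agree on all products $A_1\cdots A_n$, with $A_i\in\cA(X_i)$, agree on $\cA(Z)$.
\item[(c)] $\cA(X_1)\vee\dots\vee\cA(X_n)=\cA(Z)$.
\item[(d)] $\cI(X,Y)=\infty$ for every division of the cells into two non-empty groups, with unions $X$ and $Y$.
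\end{enumerate}}

A finite value of $\cI$ also has a meaning. Call a process $W$ a {\sl one-sided shift} by $\phi$ if $W^\dagger\psi_a(f)W$ equals $e^{i\phi}\psi_a(f)$ for all $f$ in $X$, and equals $\psi_a(f)$ for all $f$ in $Y$. Its action outside $Z$ is unrestricted.\\

\noindent{\bf Result 2.} {\sl Let $0<|\phi|\le\pi$. A one-sided shift by $\phi$ exists if and only if $\cI(X,Y)<\infty$. In that case the infimum $N(\phi)$, over such shifts $W$, of the mean number of quanta in $W\Omega$ satisfies}
\begin{equation}
\nu\sin^2(\phi/2)\;\cI(X,Y)\le N(\phi)\le2\nu\phi^2\,\cI(X,Y).
\label{cost}
\end{equation}

The proofs use two inequalities for bounded operators, due respectively to Powers and St\o rmer \cite{PS} and to Araki and Yamagami \cite{AY}. With $|O|=\sqrt{O^\dagger O}$, they read
\begin{equation}
\big\|\sqrt{O}-\sqrt{O'}\big\|_2^2\le\|O-O'\|_1\quad(O,O'\ge0),\qquad
\big\|\,|O|-|O'|\,\big\|_2^2\le2\|O-O'\|_2^2 .
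\label{ineq}
\end{equation}
Let us say that disjoint regions $X$ and $Y$ are {\sl locked} if there are finite-rank operators $K_n=E_XK_nE_Y$ with $\Tr PK_n=1$ and $\|K_n\|_P\to0$. The two cells of Section \ref{cont} were locked. The argument has four steps.\\

{\sl First, locked regions satisfy $\cA(X)\vee\cA(Y)=\cA(X\cup Y)$.} Define $T_{ab}(K)$ like $T(K)$, with $\psi_a^\dagger$ on the left and $\psi_b$ on the right. The estimate (\ref{est}) holds for $T_{ab}(K)-\delta_{ab}\Tr PK$ and for its adjoint, with the same proof. As one does with a reference system \cite{KMP}, we dress the fields of $X$:
\begin{equation}
\psi^{(n)}_b(f)=\sum_a\psi_a(f)\,T_{ab}(K_n),\qquad f\in E_X\hh .
\end{equation}
The group $G\times G$ acts on the polynomials in the fields of $X\cup Y$, the first factor rotating the flavours in $X$ and the second those in $Y$. The dressed field is invariant under the first factor, and under the second it transforms as a field of $Y$ does.\\

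Let $B$ be a $G$-invariant polynomial in the fields of $X\cup Y$. By averaging, we may write it as an expression that is invariant as a formal non-commutative polynomial. Replace each field of $X$ in this expression by its dressed version, and likewise for adjoints. The resulting operator $B_n$ is invariant under $G\times G$. The anticommutation relations let us write it as a finite sum of products of a polynomial in $X$ and a polynomial in $Y$. Averaging this sum over $G\times G$ makes each factor invariant, so $B_n\in\cA(X)\vee\cA(Y)$.\\

Each factor in $B_n$ changes the number of quanta by a bounded amount, and the number of factors does not depend on $n$. Hence (\ref{est}) gives $B_n\xi\to B\xi$ and $B_n^\dagger\xi\to B^\dagger\xi$ for every $\xi$ with finitely many quanta. If a bounded operator $O$ commutes with $\cA(X)$ and $\cA(Y)$, then for any two such vectors
\begin{equation}
\langle\eta,OB\xi\rangle=\lim_n\langle\eta,OB_n\xi\rangle=\lim_n\langle B_n^\dagger\eta,O\xi\rangle=\langle\eta,BO\xi\rangle .
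\end{equation}
By the double commutant theorem $B\in\cA(X)\vee\cA(Y)$, as required.\\

{\sl Second, if $Z$ is divided into finitely many regions $Y_1,Y_2,\dots$, no two of which are locked, then $\cI(Y_1,Z\setminus Y_1)<\infty$.} Write $E_i$ for their projections, and put $S_0=\sum_iE_iSE_i$, $\Sigma=\sqrt{S_0}$ and $\Theta=\sqrt{1-S_0}$. These operators commute with every $E_i$. Fix $i<j$. The absence of locking means that there is a constant $c$ such that, for all finite-rank $K=E_iKE_j$,
\begin{equation}
|\Tr PK|\le c\,\|K\|_P=c\,\big(\|K\|+\|\Theta K\Sigma\|_2+\|\Sigma K\Theta\|_2\big).
\end{equation}
So $\Tr PK$ is a bounded linear function of the triple $(K,\Theta K\Sigma,\Sigma K\Theta)$. By the Hahn-Banach theorem, it extends to all triples consisting of one compact and two Hilbert-Schmidt operators. The dual of the compact operators is the trace class. Therefore
\begin{equation}
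E_jSE_i=\tau_{ji}+\Sigma H_{ji}\Theta+\Theta H'_{ji}\Sigma ,
\end{equation}
with $\tau_{ji}$ of trace class and $H_{ji},H'_{ji}$ Hilbert-Schmidt. Sum over $i<j$ and add the adjoint. With $H=\sum_{i<j}\big(H_{ji}+(H'_{ji})^\dagger\big)$, this gives
\begin{equation}
S=S_0+\Sigma H\Theta+\Theta H^\dagger\Sigma+\tau ,
\end{equation}
where $\tau$ is of trace class. Completing the square in two ways,
\begin{equation}
S-|\Sigma+H\Theta|^2=\tau-\Theta H^\dagger H\Theta,\qquad
(1-S)-|\Theta-H^\dagger\Sigma|^2=-\tau-\Sigma HH^\dagger\Sigma .
\end{equation}
Both right-hand sides are of trace class. By the first inequality in (\ref{ineq}), $\sqrt S-|\Sigma+H\Theta|$ is Hilbert-Schmidt. By the second, so is $|\Sigma+H\Theta|-\Sigma$. Thus $\sqrt S-\Sigma$ is Hilbert-Schmidt, and in the same way so is $\sqrt{1-S}-\Theta$. Since $E_1$ commutes with $\Sigma$ and $\Theta$, the claim follows.\\

{\sl Third, if $\cI=\cI(X,Y)$ is finite, there is a one-sided shift obeying the upper bound in (\ref{cost}).} Take the polar decompositions $PE_Z=V_1\sqrt S$ and $QE_Z=V_2\sqrt{1-S}$, and put $r=V_1E_XV_1^\dagger+V_2E_XV_2^\dagger$. The ranges of $V_1$ and $V_2$ lie in $P\hh$ and $Q\hh$, so $r$ commutes with $P$. We have $V_1^\dagger E_Z=\sqrt S$, $V_2^\dagger E_Z=\sqrt{1-S}$ and $E_X=(V_1\sqrt S+V_2\sqrt{1-S})E_X$. Hence
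\begin{equation}
\Delta\equiv rE_Z-E_X=V_1[E_X,\sqrt S]+V_2[E_X,\sqrt{1-S}],\qquad\|\Delta\|_2^2\le\cI .
\end{equation}
The self-adjoint operator $q=E_X+(1-E_Z)r(1-E_Z)$ equals $1$ on the modes of $X$ and $0$ on those of $Y$. Since $r-q=\Delta E_Z+\Delta^\dagger(1-E_Z)$, we obtain
\begin{equation}
\|[q,P]\|_2^2=\|[q-r,P]\|_2^2\le\|q-r\|_2^2\le2\cI .
\end{equation}
For any bounded self-adjoint $q$ with $[q,P]$ Hilbert-Schmidt, the normal-ordered bilinear $\hat q=\sum_a:\!\psi_a^\dagger q\psi_a\!:$ is essentially self-adjoint on the vectors with finitely many quanta, and $e^{i\phi\hat q}\psi_a(f)e^{-i\phi\hat q}=\psi_a(e^{i\phi q}f)$ \cite{Lundberg,CR}. It commutes with $\Gamma(G)$, so $W=e^{i\phi\hat q}$ is a one-sided shift.\\

To count quanta, define the one-particle density matrix $0\le\gamma\le1$ of flavour $a$ in a given state by $\langle g,\gamma f\rangle=\langle\psi_a^\dagger(f)\psi_a(g)\rangle$. The mean number of quanta of this flavour is
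\begin{equation}
N_a=\Tr Q\gamma Q+\Tr P(1-\gamma)P .
\end{equation}
In the state $W\Omega$ we have $\gamma=e^{i\phi q}Pe^{-i\phi q}$. So $N_a=\|[e^{i\phi q},P]\|_2^2\le\phi^2\|[q,P]\|_2^2\le2\phi^2\cI$.\\

{\sl Fourth, every one-sided shift $W$ obeys the lower bound in (\ref{cost}).} Let $\gamma$ and $N_a$ refer to $W\Omega$. From $(1-\sqrt\gamma)^2\le1-\gamma$ we get
\begin{equation}
\|\sqrt\gamma-P\|_2^2=\|\sqrt\gamma\,Q\|_2^2+\|(1-\sqrt\gamma)P\|_2^2\le N_a ,
\end{equation}
and similarly $\|\sqrt{1-\gamma}-Q\|_2^2\le N_a$. By the definition of a shift, $E_Z\gamma E_Z=wSw^\dagger$ with $w=1+(e^{i\phi}-1)E_X$. Apply the second inequality in (\ref{ineq}) to $\sqrt\gamma E_Z$ and $PE_Z$:
\begin{equation}
4\sin^2(\phi/2)\,\big\|[E_X,\sqrt S]\big\|_2^2=\big\|w\sqrt Sw^\dagger-\sqrt S\big\|_2^2\le2N_a .
\end{equation}
The pair $\sqrt{1-\gamma}\,E_Z$ and $QE_Z$ gives the same bound with $\sqrt{1-S}$. Adding the two bounds and summing over flavours proves the claim.\\

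We can now prove Result 1. Assume (d). Starting from the cells, merge two regions whenever they are locked, and repeat for as long as possible. By the first step, the observables of each region obtained are generated by those of its cells. If more than one region were left, the second step would contradict (d). So (c) holds.\\

Assume (c). If $U$ and $U'$ have the same descriptors for all cells, then $U'U^\dagger$ commutes with every $\cA(X_i)$, and hence with $\cA(Z)$. This is (a). The products in (b) span an ultraweakly dense subalgebra of $\cA(Z)$, which gives (b).\\

Finally, suppose that (d) fails for some cut. The third step gives a one-sided shift $W$ by $\pi$. Since $-1\in G$, it fixes all observables of every cell. But it reverses the sign of the non-zero observable $\sum_a\psi_a^\dagger(g)\psi_a(f)+{\rm h.c.}$, where $f$ and $g$ are normalised modes in $X$ and $Y$. The processes $W$ and $1$ then violate (a). The states $\rho$ and $W\rho W^\dagger$ violate (b), for any $\rho$ in which that observable has non-zero mean.\\

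For Result 2, it remains only to exclude a shift when $\cI=\infty$. In that case $X$ and $Y$ are locked, by the second step. The operators $T_n=T_{11}(K_n)$ and their adjoints tend to $1$ on vectors with finitely many quanta, whereas a shift would give $T_nW=e^{-i\phi}WT_n$. Taking matrix elements between such vectors and passing to the limit yields $W=e^{-i\phi}W$, which is impossible.

\section{Interferometry in the Dirac sea}

The criterion is easy to evaluate, because
\begin{equation}
\|E_XPE_Y\|_2^2\le\cI(X,Y)\le2\|E_XPE_Y\|_1 .
\label{sandwich}
\end{equation}
For the lower bound, the Leibniz rule gives $2\|E_XPE_Y\|_2^2=\|[E_X,S]\|_2^2\le4\|[E_X,\sqrt S]\|_2^2$. For the upper bound, take $w=1-2E_X$ in (\ref{ineq}), so that $4\|[E_X,\sqrt S]\|_2^2\le\|wSw-S\|_1=4\|E_XPE_Y\|_1$. In both cases one adds the corresponding inequality for $1-S$.\\

Completeness therefore fails whenever one side of a cut has finitely many modes. It also fails for non-relativistic electrons over an empty vacuum, where $P=0$, so infinitely many modes are not enough. For the Dirac field we have the following.\\

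\noindent{\bf Result 3.} {\sl Consider the Dirac sea, with any $D\ge1$, $m\ge0$, $\nu$ and $G$.
\begin{enumerate}
\item[(i)] Statements (a)--(c) hold for every division of a connected open set into finitely many measurable cells of positive volume.
\item[(ii)] Take finitely many disjoint bounded open cells, and suppose that each boundary point of a cell is the vertex of a truncated open cone inside that cell. Join two cells when their closures meet. Then (a)--(c) hold if and only if the resulting graph is connected.
\item[(iii)] For two cubes of side $\ell_0$ facing each other across a gap $\epsilon\le\ell_0/4$, and for $0<|\phi|\le\pi$,
\begin{equation}
N(\phi)\asymp\nu\phi^2\,(\ell_0/\epsilon)^{D-1}\quad(D\ge2),\qquad N(\phi)\asymp\nu\phi^2\ln(\ell_0/\epsilon)\quad(D=1).
\end{equation}
Here $\asymp$ denotes upper and lower bounds with positive constants depending only on $D$, $s$ and $m\ell_0$.
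\end{enumerate}}

Part (i) follows from (\ref{div}), (\ref{sandwich}) and Result 1. For (ii), suppose first that the graph is connected. Every cut then separates two cells containing cones with a common vertex. By scaling, each sufficiently small dyadic shell around the vertex contributes the same positive amount to $\iint|x-y|^{-2D}dx\,dy$ over the two cones. So $\cI=\infty$, by (\ref{kernel}) and (\ref{sandwich}).\\

If the graph is disconnected, some cut has its sides $X$ and $Y$ at a distance $\epsilon>0$. Use a smooth dyadic partition of unity to write $P(z)=\sum_\ell P_\ell(z)$, with $P_\ell$ supported in $\ell/2\le|z|\le2\ell$. For a cube $\Lambda$ of side $\ell$ we have $\|E_\Lambda P_\ell\|_1\le C$, uniformly in $\ell$. To see this, rescale $\ell$ to $1$ and replace $E_\Lambda$ by a smooth cut-off equal to one on the cube, which cannot decrease the norm. By (\ref{kernel}), the resulting kernel has support in a fixed box and uniformly bounded derivatives. Its Fourier series in both variables is then a sum of rank-one operators whose trace norms have a uniformly bounded sum. It follows that
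\begin{equation}
\|E_XPE_Y\|_1\le C\sum_{\epsilon/2\le\ell\le2\,{\rm diam}\,Z}n_\ell ,
\label{count}
\end{equation}
where $n_\ell$ counts the dyadic cubes of side $\ell$ that meet $X$ and come within $2\ell$ of $Y$. The sum is finite, which completes (ii).\\

In (iii) we have $n_\ell\le C'(\ell_0/\ell)^{D-1}$, so (\ref{count}), (\ref{sandwich}) and (\ref{cost}) give the upper bound. For each dyadic $\ell$ between $\epsilon$ and $\ell_0/2$, consider the two slabs at depths between $\ell$ and $2\ell$ behind the facing sides. They contain $\lfloor\ell_0/\ell\rfloor^{D-1}$ disjoint pairs of opposite cubes of side $\ell$. By (\ref{kernel}), each pair contributes at least a fixed positive amount to $\|E_XPE_Y\|_2^2$. Summing over $\ell$ gives the lower bound.\\

This explains what becomes of the two shifts that escaped detection in the few-mode model. To multiply every mode of a cell by a phase, while sparing every mode of its neighbour, one must create a number of quanta that diverges as the gap between them closes. Once the cells touch, even at one point, no unitary does it.

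\section{Interferometry with interacting fields}

The preceding results allow any interaction that acts unitarily on Fock space. A theory with its own interacting vacuum needs a separate argument. Suppose that it assigns von Neumann algebras $\cF(X)$ to open regions, increasing with $X$. A compact group $G$ acts by a faithful, strongly continuous unitary representation $\Gamma$, which fixes the vacuum $\Omega$ and preserves each $\cF(X)$. Fermion parity is a central element of $G$. Operators of definite parity in disjoint regions anticommute if both are odd, and commute otherwise. We make the usual assumption that only multiples of the identity are localised at a point: $\bigcap_{r>0}\cF(B_r(p))=\mathbb{C}1$, where $B_r(p)$ is the ball of radius $r$ about $p$. Again $\cA(X)=\cF(X)^G$.\\

For a finite-dimensional unitary representation $\sigma$, a {\sl $\sigma$-multiplet} is a list of operators with $\Gamma(u)^\dagger a_i\Gamma(u)=\sum_j\sigma_{ij}(u)a_j$. We say that disjoint cells $X$ and $Y$ are {\sl in contact} if the following holds for some point $p$ and every irreducible constituent $\sigma$ of some faithful representation of $G$. There are uniformly bounded $\sigma$-multiplets $a^{(n)}$ in $\cF(X\cap B_{1/n}(p))$ and $c^{(n)}$ in $\cF(Y\cap B_{1/n}(p))$ such that
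\begin{equation}
\sum_i\langle a^{(n)}_i\Omega,c^{(n)}_i\Omega\rangle\not\to0 .
\label{contact}
\end{equation}
For parity or a $U(1)$ charge, this is a condition on a single sequence of two-point functions.\\

\noindent{\bf Result 4.} {\sl If finitely many disjoint cells form a connected graph under contact, then $\bigvee_i\cA(X_i)=\big(\bigvee_i\cF(X_i)\big)^G$. Hence their observable descriptors determine every evolved observable that can be built from their fields.}\\

We add one cell at a time. Let $\mathcal M$ be generated by the fields of the cells already treated, one of which, $X$, is in contact with the next cell $Y$. We must show that $(\mathcal M\vee\cF(Y))^G=\mathcal M^G\vee\cA(Y)$. All closures below are ultraweak. Call $\sigma$ {\sl shared} if the matrix $(\delta_{ij}1)$ lies in the closed span of the matrices $(a_i^\dagger c_j)$, where $a$ and $c$ run over the $\sigma$-multiplets of $\cF(X)$ and $\cF(Y)$.\\

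Each $\sigma$ in (\ref{contact}) is shared. Indeed, pass to a subsequence along which the sum tends to some $\kappa\ne0$. The bounded matrices $(a_i^{(n)\dagger}c_j^{(n)})$ have a limit point, whose entries are localised at $p$ and so are multiples of the identity. Taking vacuum expectations and using Schur's lemma, these entries are $\kappa\,\delta_{ij}/\dim\sigma$. Subrepresentations of a shared representation are shared, by restricting the indices in an adapted basis. The conjugate of a shared irreducible representation is shared, because $(a_i^\dagger c_j)^\dagger=\pm a_ic_j^\dagger$ with a sign fixed by $\sigma$. Tensor products of shared representations are shared, as one sees by taking the two limits in turn in $(a'_ka_i)^\dagger(c'_lc_j)=a_i^\dagger\,[(a'_k)^\dagger c'_l]\,c_j$. Every irreducible representation of a compact group arises from the constituents of a faithful one by these operations, so all are shared.\\

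By the Peter-Weyl theorem and the commutation rules, $\mathcal M\vee\cF(Y)$ is the closed span of the products $A_iC_j^\dagger$, where $A$ and $C$ are irreducible multiplets in $\mathcal M$ and $\cF(Y)$. Averaging over $G$, its invariant part is the closed span of the sums $\sum_iA_iC_i^\dagger$, with $A$ and $C$ of the same type $\sigma$. Since $\sigma$ is shared, each such sum lies in the closed span of the operators
\begin{equation}
\sum_{i,j}A_i\,(a_i^\dagger c_j)\,C_j^\dagger=\Big(\sum_iA_ia_i^\dagger\Big)\Big(\sum_jc_jC_j^\dagger\Big).
\end{equation}
The first factor lies in $\mathcal M^G$ and the second in $\cA(Y)$, which proves Result 4.\\

Two cells containing open cones with a common vertex $p$ are in contact in each of the following cases. The first is that of {\sl any scale-invariant theory}, however strongly coupled. By this we mean that dilations are implemented by unitaries fixing $\Omega$ and commuting with $\Gamma$, and that $\Omega$ is cyclic for the fields of every ball (the Reeh-Schlieder property). Any field operator $A$ yields a multiplet
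\begin{equation}
a_i=\dim\sigma\int_G\overline{\sigma_{1i}(u)}\,\Gamma(u)^\dagger A\,\Gamma(u)\,du .
\end{equation}
Here $a_1\Omega=\Pi_\sigma A\Omega$ for a projection $\Pi_\sigma$, which is non-zero for every constituent $\sigma$ of the faithful representation $\overline\Gamma$. Take a ball in each cone. By cyclicity, the vectors $a_1\Omega$ obtained from either ball are dense in the range of $\Pi_\sigma$. So there are multiplets $a$ and $c$ in the two balls with $\langle a_1\Omega,c_1\Omega\rangle\ne0$, and by Schur's lemma all the terms $\langle a_i\Omega,c_i\Omega\rangle$ are equal. Contracting towards $p$ preserves these numbers and the operator norms, which gives (\ref{contact}). This use of dilations goes back to Roberts \cite{Roberts}, and a dilation argument also underlies \cite{Xu}. A related notion of charges that survive at short distances is studied in \cite{DMV}.\\

The second case needs no exact scale invariance. Suppose that $G$ acts faithfully on the flavours of Fermi fields obeying the canonical anticommutation relations at equal times, and that their two-point function approaches the free massless one under contraction to $p$. The fields, smeared with normalised modes contracted inside the two cones, have norm one. By (\ref{kernel}), the modes can be chosen so that (\ref{contact}) holds.

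\section{Discussion}

Does a local account of fermions need unobservable elements of reality? For finitely many modes, the observables of the parts are indeed insufficient. For the Dirac field they suffice, however space is divided into finitely many cells. The observation of \cite{MTV}, that one local observable registers one phase shift, thus extends to the statement that local observables determine the evolution of all observables under all processes. Result 1 says exactly which seas have this property.\\

There is no conflict with the known failure of fermionic local tomography. The limit in (\ref{rate}) is not uniform over states, and any exact reconstruction uses infinitely many modes. Regions separated by a gap still have coherences that their own observables do not fix, until the cells between them are included. The bound (\ref{rate}) does, however, remain valid across a gap. For the cubes of Result 3 in $D\ge2$, it recovers the coherence on states with at most $k$ quanta to within a constant times $(k+3)(\epsilon/\ell_0)^{(D-1)/2}$.\\

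Two matters lie outside our results. Our descriptor for a cell consists of all its observables, or of all its occupation numbers in the case of a single charged field. Whether the current alone generates these is a separate and older question \cite{LS}, on which nothing here depends. Also, our gauge groups are global. In quantum electrodynamics, Gauss's law prevents physical charged fields from being strictly local, so Result 4 does not apply as it stands. Extending it would require gauge-invariant versions of the operators $T(K)$, with short Wilson lines crossing the boundary between cells.

\end{document}
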